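\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\infspec}{inf\,spec}

\title{The Square-Root Law for Gapped Spin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

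\begin{document}

\begin{abstract}
We bound the ground-state energy of a $U(1)$-symmetric spin chain just beyond the critical field of a unique gapped ground state. In every such chain the magnetization rises at least as fast as the square root of the excess field. If the magnons have a quadratic dispersion and stay strictly away from binding, we obtain the free-fermion law of Tsvelik and Affleck with its exact prefactor. Neither result requires integrability or a small parameter.
\end{abstract}

\maketitle

\section{Introduction}

The response of a quantum magnet to an external field depends strongly on whether its spectrum has a gap. If the total spin along the field is conserved, the field moves the energy levels without changing the eigenvectors. A gapped ground state then does not respond at all until the field $h$ reaches a critical value $h_c$, and the magnetization per site $m(h)$ has a plateau at some height $m_0$. In one dimension such plateaus occur in integer-spin antiferromagnets \cite{Hal,AKLT}, in ladders and in dimerized chains. With the field read as a chemical potential, they also describe Mott insulators of lattice bosons.

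Let us recall the accepted picture of the edge of a plateau. At $h=h_c+\delta$, an excitation with spin $q$, effective mass $M$ and small momentum $k$, called a \emph{magnon}, has energy $k^2/2M-q\delta$. For $\delta>0$ the chain therefore fills with a dilute gas of magnons. Slow particles on a line are totally reflected by almost any short-range interaction, and impenetrable particles have the energies of free fermions \cite{Gir}. At density $\varrho$ the gas should thus have energy $\pi^2\varrho^3/6M-q\delta\varrho$ per site, and minimizing over $\varrho$ gives
\begin{equation}\label{eq:law}
 m(h_c+\delta)-m_0=\frac q\pi\sqrt{2Mq\delta}\,\bigl(1+o(1)\bigr)\qquad\text{as }\delta\downarrow0 .
\end{equation}
This is the magnetic counterpart of the Pokrovsky--Talapov law \cite{PT}. It was predicted for the spin-1 chain in \cite{Tsv,Aff,TS}, for ladders and dimerized chains in \cite{CG}, and for general plateaus in \cite{OYA}. We refer to \cite{SA,ST,OHA} for numerical tests.

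For exactly solvable chains, \eqref{eq:law} can be read off from the solution \cite{YY}. For other chains the derivations replace the Hamiltonian by an effective one, and we know of no published proof. The difficulty is that magnons are not given in advance. They are collective excitations of an entangled vacuum, they interact through many-body forces of no definite sign, and they are coupled to all other excitations. Moreover, a gas of them has extensive energy, so that no spectral gap separates it from the remaining states.

In this paper we prove that the magnetization leaves the plateau of any unique gapped ground state at least as fast as $\sqrt\delta$. In particular, the linear onset of mean-field theory is impossible. We then derive \eqref{eq:law} from the microscopic Hamiltonian under two spectral conditions, which say that a magnon exists and that magnons are not on the verge of binding. Finally we verify these conditions for several standard models.

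\section{Model and main results}

We consider a chain of identical finite-dimensional spins, with translations $\tau_x$, $x\in\Z$, and write $\cA_I$ for the observables on $I\subset\Z$. The charge $s$ is a self-adjoint one-site operator whose eigenvalues differ by integers, for instance $s=S^z$. The Hamiltonian is
$$
 H(h)=\sum_{x\in\Z}\tau_x(\phi-hs_0),
$$
where $\phi=\phi^*$ has finite support and commutes with $\sum_xs_x$. The energy and the magnetization per site are
\begin{equation}\label{eq:e}
 e(h):=\min_\nu\nu(\phi-hs_0),\qquad m(h):=-e'(h+),
\end{equation}
with the minimum taken over translation-invariant states. Our standing assumption is the following.

\begin{itemize}
\item[(G)] For some $h=h_0$ the minimizer $\omega$ in \eqref{eq:e} is unique and gapped. That is, there is $\gamma>0$ such that $\omega(a^*[H(h_0),a])\ge\gamma\,\omega(a^*a)$ for all local $a$ with $\omega(a)=0$.
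\end{itemize}

We also suppose that $m_0:=\omega(s_0)$ is less than the largest eigenvalue of $s$. There is then a largest field $h_c$ at which $\omega$ is a minimizer. (The other edge of the plateau is treated by reversing the sign of $s$.) The energy gained beyond $h_c$ is
$$
 p(\delta):=e(h_c)-m_0\delta-e(h_c+\delta).
$$
This function is convex, vanishes at $0$ and is strictly positive for $\delta>0$. Its right derivative is $m(h_c+\delta)-m_0$.

Our first result needs no further assumptions.

\begin{theorem}[\textbf{General bound at the critical field}]\label{thm:general}
Assume \textup{(G)}. There is $c>0$ such that for all $0<\delta\le1$
$$
 p(\delta)\ge c\,\delta^{3/2}\qquad\text{and}\qquad m(h_c+\delta)-m_0\ge c\sqrt\delta .
$$
\end{theorem}

Thus the susceptibility at $h_c$ is always infinite. The exponent cannot be improved, as the XX chain shows. Nor is there a general reverse inequality: the magnetization of the Heisenberg ferromagnet jumps, and an exponent close to $1/4$ has been observed at a special point of the bilinear-biquadratic chain \cite{OHA}. Assumption (G) holds for the AKLT chain at $h_0=0$ \cite{AKLT}. For the spin-1 Heisenberg chain, see \cite{OAI} for a recent proof of the gap and \cite{Tas} concerning uniqueness.

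To describe when \eqref{eq:law} holds, let $(\cH,\Omega)$ be the GNS space and vector of $\omega$. Let $H_0$, $K$ and $Q$ be the commuting operators on $\cH$ that represent $H(h_0)$, $H(h_c)$ and $\sum_xs_x$, normalized so as to annihilate $\Omega$. Then
$$
 K=H_0-\Delta Q,\qquad \Delta:=h_c-h_0 .
$$
An observable $a$ is \emph{almost local} if $\dist(a,\cA_{[-r,r]})=O(r^{-\infty})$, and it has charge $q$ if $[Q,a]=qa$. Inequalities between Hamiltonians are meant as forms on the vectors $a\Omega$ with $a$ almost local. The first condition says that there is a magnon.

\begin{itemize}
\item[(M)] There are an almost local $A$ of charge $q\ge1$, numbers $k_0\in\R$ and $\kappa,M>0$, and a smooth real function $\eps(k)=k^2/2M+O(k^3)$ with the following property. Put $A_x=e^{ik_0x}\tau_x(A)$ and $A(f)=\sum_xf(x)A_x$. Then
$$
 \|A(f)\Omega\|=\|f\|_2,\qquad KA(f)\Omega=A(\eps f)\Omega
$$
for every \emph{soft} $f$, meaning that $\hat f\in C_c^\infty(-\kappa,\kappa)$. Here $\eps$ acts as a Fourier multiplier.
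\end{itemize}

This is the usual notion of a particle in a spin system \cite{Yar,Hae,BDN}, except that it is only required near the bottom of the band. The second condition says that a weak perturbation cannot lower the critical field if it is felt neither by the vacuum nor by a single magnon at rest.

\begin{itemize}
\item[(S)] For every almost local $Z=Z^*$ of charge zero with $Z\Omega=0$ and $\sum_xZA_x\Omega=0$, there is $c>0$ such that $K\ge c\sum_x\tau_x(Z)$.
\end{itemize}

Since $K\ge0$ in any case, (S) is the analogue of subcriticality for Schr\"odinger operators \cite{Sim}.

\begin{theorem}[\textbf{Square-root law}]\label{thm:law}
Assume \textup{(G)}, \textup{(M)} and \textup{(S)}. Then
\begin{equation}\label{eq:pstar}
 \lim_{\delta\downarrow0}\frac{p(\delta)}{\delta^{3/2}}=p_*:=\frac{2}{3\pi}\sqrt{2M}\,q^{3/2},
\end{equation}
and the magnetization obeys \eqref{eq:law}.
\end{theorem}

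Condition (S) cannot be omitted, because the Heisenberg ferromagnet satisfies (G) and (M). Under (G) and (M) alone, however, the law holds after an arbitrarily small change of the interaction; see Remark~\ref{rem:dense}.

The closest earlier result is that of Agerskov, Reuvers and Solovej \cite{ARS}. They prove the free-fermion energy, together with its first correction, for dilute bosons on a line with a repulsive pair potential. There the vacuum is empty and the Hamiltonian is explicitly a kinetic energy plus a nonnegative interaction. For spin systems with an entangled vacuum, the works \cite{Yar,Hae,BDN} treat single magnons and scattering states of finitely many magnons. Theorem~\ref{thm:law} concerns a positive density of them.

For the following chains all the hypotheses can be checked.

\begin{theorem}[\textbf{Examples}]\label{thm:examples}
Conditions \textup{(G)}, \textup{(M)} and \textup{(S)}, and hence \eqref{eq:law}, hold in the following cases.
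\begin{itemize}
\item[(a)] The antiferromagnet $\phi=\bS_0\cdot\bS_1$ of any spin $S$, at the saturation field $h_c=-4S$. Here $q=1$ and $M=1/(2S)$.
\item[(b)] Weakly coupled units, $\phi=v_0+\lambda w_{0,1}$, with $v$ and $w$ conserving the charge and $\lambda>0$ small. We assume that for some $h_*$ the ground-state space of $v-h_*s$ is spanned by two states $|0\rangle$ and $|1\rangle$, the charge of $|1\rangle$ being larger by $q>0$, and that
$$
 t:=\langle10|w|01\rangle\ne0,\qquad J:=\sum_{i,j\in\{0,1\}}(-1)^{i+j}\langle ij|w|ij\rangle>-2|t| .
$$
Here $h_c=h_*+O(\lambda)$ and $1/M=2|t|\lambda+o(\lambda)$.
\end{itemize}
\end{theorem}

Part (a) confirms the behavior inferred in \cite{HP,OHA} from the two-magnon problem. Part (b) covers the lower critical field of the spin-$\frac12$ Heisenberg ladder with strong rungs ($t=J=\frac12$), of the strongly alternating Heisenberg chain ($-t=J=\frac14$), and of the spin-1 Heisenberg chain with large single-ion anisotropy $v=(S^z)^2$ ($t=J=1$). The law holds at fixed $\lambda$, with the exact $h_c$ and $M$, and not merely in the effective XXZ chain of \cite{Mil}.

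We have not verified (M) and (S) at the lower critical field of the isotropic spin-1 Heisenberg or AKLT chain, so for these we only obtain the implication from (G) to the one-sided bound. Plateaus with broken translation symmetry are not treated.

\section{Upper bounds}

An upper bound on the energy is a lower bound on $p$. In the setting of Theorem~\ref{thm:general} no explicit trial state is available. We shall instead show that if $p(\delta)$ were too small for one $\delta$, then the plateau would extend beyond $h_c$. The logic resembles that of finite-size criteria for spectral gaps \cite{Kna}.

We write $X[\Psi]=\langle\Psi,X\Psi\rangle$ and $|b|^2=b^*b$. The letters $I$ and $\Lambda$ denote finite intervals, and the positive constants $c,C$ may change from line to line.

\subsection{Preliminaries}

A \emph{local Hamiltonian} is a formal sum $X=\sum_xa_x$ of self-adjoint terms such that the $\tau_{-x}(a_x)$ are bounded and almost local uniformly in $x$. By Lieb--Robinson bounds \cite{NSY,KS}, uniform almost locality is preserved by the finite-time evolution of a local Hamiltonian, which may depend on time. It is also preserved by averaging a finite-range dynamics against a Schwartz function.

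We call $X$ \emph{admissible} if $\omega(a_x)=0$ for all $x$ and $\omega([X,a])=0$ for all almost local $a$. It then acts on $\cH$ by $Xa\Omega=[X,a]\Omega$. The operators $H_0$, $K$ and $Q$ are of this type.

We use the following theorem of De~Roeck, Fraas and Carvalho \cite{DFC}. A state that satisfies the gap inequality in (G), for a bounded finite-range interaction on a chain, has the form $\omega=\omega_0\circ\alpha$. Here $\omega_0$ is a pure product state, and $\alpha$ is the time-one evolution of a time-dependent interaction with $\|\Phi_I\|\le Ce^{-c|I|}$.

Thus $\omega$ is a product state for the \emph{dressed} algebras $\cB_I=\alpha^{-1}(\cA_I)$, which define the same almost local observables as the $\cA_I$. In this tensor structure we write $\Omega=\bigotimes_x|0\rangle$. The space $\cH$ has an orthonormal basis of configurations $|\sigma\rangle$ with finitely many \emph{occupied} sites, i.e., sites with $\sigma_x\ne0$. Let
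$$
 n_x=\one(\sigma_x\neq0),\qquad N_I=\sum_{x\in I}n_x,\qquad N=\sum_xn_x,\qquad P_I=\one(N_I\ge1),
$$
and let $\cH_\Lambda$ be spanned by the configurations supported in $\Lambda$. We do not need $\alpha$ to respect the translations or the charge.

Let $\E_\Lambda$ be the conditional expectation onto $\cB_\Lambda$ that takes the vacuum expectation outside $\Lambda$. For admissible $X$ put $X_\Lambda:=\sum_x\E_\Lambda(a_x)$, with $X_\emptyset=0$, and
$$
 X^{[y,z]}:=X_{[y,z]}-X_{[y+1,z]}-X_{[y,z-1]}+X_{[y+1,z-1]} .
$$
This is a variant of the brick expansion of \cite{KS}.

\begin{lemma}[Normal form]\label{lem:normal}
Let $X$ be admissible. Then $X_\Lambda=\sum_{I\subset\Lambda}X^I$ is the compression of $X$ to $\cH_\Lambda$, and
$$
 X^I=P_IX^IP_I,\qquad \|X^I\|=O(|I|^{-\infty}),\qquad \Bigl\|X_\Lambda-\sum_{x\in\Lambda}a_x\Bigr\|\le C .
$$
In particular $\pm X\le CN$. If $a_x=\tau_x(a)$, then
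\begin{equation}\label{eq:thermo}
 \lim_{|\Lambda|\to\infty}|\Lambda|^{-1}\infspec X_\Lambda=\fe(X):=\min_\nu\nu(a),
\end{equation}
where $\nu$ runs over translation-invariant states.
\end{lemma}

\begin{proof}
For $b,b'\in\cB_\Lambda$ we have $\omega(b'[X,b])=\omega(b'[X_\Lambda,b])$. The case $b'=1$ shows that $\Omega$ is an eigenvector of $X_\Lambda$, with eigenvalue $\omega(X_\Lambda)=0$. The general case then identifies $X_\Lambda$ as the compression. It also follows that $X^I\Omega=0$, i.e., $X^I=P_IX^IP_I$. The sum over $I\subset\Lambda$ telescopes to $X_\Lambda$.

The combination of conditional expectations that defines $X^{[y,z]}$ annihilates every centered observable acting trivially at $y$ or at $z$. Hence $a_x$ contributes $O(\max\{|x-y|,|x-z|\}^{-\infty})$ to it, which gives the decay. Next, $\E_\Lambda(a_x)-\one(x\in\Lambda)a_x$ decays rapidly in the distance from $x$ to the endpoints of $\Lambda$, which gives the last norm bound.

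In \eqref{eq:thermo}, the upper bound follows by evaluating in an invariant state. The lower bound follows by averaging a ground state of $\sum_{x\in\Lambda}\tau_x(a)$ over the translations in $\Lambda$ and taking a weak$^*$ limit point.
\end{proof}

Note that $\fe(X)\le0$ depends only on the operator $X$, and that $\fe(K-\delta Q)=-p(\delta)$. The next two lemmas compare the energies of short and long intervals, in opposite directions.

\begin{lemma}[Subadditivity]\label{lem:sub}
Let $X=\sum_x\tau_x(a)$ be admissible. For every $\Lambda$ of length $L$,
$$
 X_\Lambda\ge\bigl(L+4\lceil\sqrt L\,\rceil\bigr)\,\fe(X)-CL^{-3},
$$
where $C$ depends on $a$ only through bounds on its norm and its tails.
\end{lemma}

\begin{proof}
Put $r=\lceil\sqrt L\,\rceil$. A unit vector in $\cH_\Lambda$ has the form $u\Omega$ with $u\in\cB_\Lambda$ unitary, and $X[u\Omega]=\sum_x\omega(u^*\tau_x(a)u)$. By the Lieb--Robinson bound for $\alpha$ and polar decomposition, there is a unitary $u'$ with $\|u-u'\|=O(L^{-\infty})$ that acts only on the original spins within distance $r$ of $\Lambda$.

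Conjugating $\omega$ with all translates of $u'$ by multiples of $L+4r$ gives a periodic state $\nu$. For the $L+4r$ sites $x$ within distance $2r$ of $\Lambda$, we have $\nu(\tau_x(a))=\omega(u^*\tau_x(a)u)+O(L^{-\infty})$. The other sites contribute $O(L^{-\infty})$ to $X[u\Omega]$. Averaging $\nu$ over one period yields $(L+4r)\fe(X)\le X[u\Omega]+O(L^{-\infty})$.
\end{proof}

Letting $\Lambda\uparrow\Z$, we see that $\fe(X)=0$ implies $X\ge0$. In particular $K\ge0$.

For the opposite comparison we cannot cut the chain at fixed bonds, since the terms $X^I$ have no sign and the error would be too large. We let the position of each cut depend on the configuration instead, so that it tends to fall into a long empty stretch.

\begin{lemma}[Superadditivity]\label{lem:super}
Let $X$ be admissible. There is $C_0$, depending only on an upper bound for $\sup_I|I|^5\|X^I\|$, such that the following holds for all integers $\ell\ge1$ and all $\eta\ge0$.
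\begin{itemize}
\item[(a)] If $X_\Lambda-C_0\ell^{-2}N_\Lambda^2\ge-\eta|\Lambda|$ whenever $\ell\le|\Lambda|\le3\ell$, then $X_\Lambda\ge-\eta(|\Lambda|+6\ell)$ for all $\Lambda$.
\item[(b)] If $X_\Lambda\ge-\eta|\Lambda|$ whenever $|\Lambda|\ge\ell$, then $X\ge-(7\eta\ell+C_0\ell^{-2})N$.
\end{itemize}
\end{lemma}

\begin{proof}
We work on $\cH_{\Lambda_0}$ for a fixed interval $\Lambda_0$. Let $\theta=0$ in case (a) and $\theta=1$ in case (b). Put $J_j=\{j\ell+1,\dots,(j+1)\ell\}$. The \emph{windows} are the $J_j$ with $j$ even and $|j|\le j_0$, where $j_0$ is so large that $\Lambda_0$ lies between the two outermost windows, at distance more than $\ell$ from both.

For a configuration $\sigma$ let $r_z=\min\{\ell,\dist(z,\supp\sigma)\}$. To each window we assign the vector $w^j(\sigma)\in\R^{2\ell}$ with entries
$$
 1+r_z\qquad\text{and}\qquad\theta(\ell-r_z),\qquad z\in J_j,
$$
and we set $\chi(\sigma)=\bigotimes_jw^j/|w^j|$. The components $\chi_\pi$ of this unit vector are diagonal operators with $\sum_\pi\chi_\pi^2=1$. The index $\pi$ selects one entry in each window. If this entry is $1+r_z$, we cut the chain between $z$ and $z+1$. Otherwise we leave the window uncut. We write $\Lambda\in\pi$ for the intervals between consecutive cuts. They have length at least $\ell$, and they cover $\Lambda_0$ whenever $\chi_\pi\neq0$.

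Let $N_j$ be the number of occupied sites within distance $2\ell$ of $J_j$, and put $\zeta_j=\ell\,|w^j|^{-2}\one(N_j\ge1)$. We claim that
\begin{equation}\label{eq:ims}
 X\ge\sum_\pi\chi_\pi\Bigl(\sum_{\Lambda\in\pi}X_\Lambda\Bigr)\chi_\pi-C\sum_j\zeta_j-C\ell^{-2}N .
\end{equation}
Since $\sum_{|I|>\ell}\|X^I\|P_I\le C\ell^{-2}N$, we may discard the terms with $|I|>\ell$ on both sides.

We first bound the localization error. As in the IMS formula \cite{CFKS}, the operator $\sum_\pi\chi_\pi X^I\chi_\pi-X^I$ has matrix elements $-\frac12|\chi(\sigma)-\chi(\sigma')|^2\langle\sigma|X^I|\sigma'\rangle$. It is block diagonal, a block consisting of the configurations that are nonempty on $I$ and take given values outside $I$. Fix any $\sigma$ in a block and put $v=\chi-\chi(\sigma)$. On this block the operator equals $\sum_\pi v_\pi X^Iv_\pi-\frac12(|v|^2X^I+X^I|v|^2)$, so its norm is at most $2\|X^I\|\max|v|^2$. As $\sigma$ was arbitrary, it is bounded above by the diagonal operator
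\begin{equation}\label{eq:block}
 2\|X^I\|P_I\max_{\sigma'}|\chi(\sigma')-\chi(\sigma)|^2
 \le16\|X^I\|P_I\sum_j\sum_{z\in J_j}\frac{\max_{\sigma'}|r_z(\sigma')-r_z(\sigma)|^2}{|w^j(\sigma)|^2},
\end{equation}
where $\sigma'$ runs over the block of $\sigma$. Here we used $1-\prod_jt_j\le\sum_j(1-t_j)$ for $t_j\in[0,1]$, and $\bigl|\frac w{|w|}-\frac{w'}{|w'|}\bigr|\le2\frac{|w-w'|}{|w|}$.

Both $\sigma$ and $\sigma'$ are nonempty on $I$, so $|r_z(\sigma')-r_z(\sigma)|\le|I|$. This difference vanishes unless $\dist(z,I)<\ell$, which forces $N_j\ge1$. It also vanishes unless $I$ contains the last occupied site $\le z$ or the first occupied site $\ge z$ of $\sigma$. For given $z$ and $\sigma$, this leaves at most $2n$ intervals of length $n$. The sum of \eqref{eq:block} over $I$ is therefore at most $C\sum_j\zeta_j$.

Next we remove the terms that cross a cut. Those crossing a cut at $z\in J_j$ are bounded by
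$$
 \sum_{I\ni z,\ |I|\le\ell}\|X^I\|P_I\le C(1+r_z)^{-2}\,\one(N_j\ge1),
$$
because $P_I\neq0$ requires $|I|\ge1+r_z$. The sum of $\chi_\pi^2$ over all $\pi$ with a cut at $z$ equals $(1+r_z)^2/|w^j|^2$. Summing over $z\in J_j$ gives $C\zeta_j$ again, and \eqref{eq:ims} follows.

In case (a) every window is cut, so $|\Lambda|\le3\ell$ for $\Lambda\in\pi$. If $N_j\ge1$, at most half of the sites $z\in J_j$ have $1+r_z\le\ell/(4N_j)$, and hence $\zeta_j\le32\ell^{-2}N_j^2$. On the support of $\chi_\pi$ we have $N+\sum_jN_j^2\le C\sum_{\Lambda\in\pi}N_\Lambda^2$. Thus
$$
 X\ge\sum_\pi\chi_\pi\sum_{\Lambda\in\pi}\bigl(X_\Lambda-C_0\ell^{-2}N_\Lambda^2\bigr)\chi_\pi .
$$
Only the intervals that meet $\Lambda_0$ contribute, and their total length is at most $|\Lambda_0|+6\ell$. This proves (a).

In case (b) we have $|w^j|^2\ge\ell^3/2$, so that $\sum_j\zeta_j\le C\ell^{-2}N$. On the support of $\chi_\pi$, an uncut window $J_j\subset\Lambda$ has an occupied site in $J_{j-1}\cup J_j\cup J_{j+1}\subset\Lambda$. Hence $\Lambda$ contains at most $2N_\Lambda$ uncut windows, and $|\Lambda|\le(4N_\Lambda+3)\ell$. In particular $|\Lambda|P_\Lambda\le7\ell N_\Lambda$ there. Since $X_\Lambda=P_\Lambda X_\Lambda P_\Lambda\ge-\eta|\Lambda|P_\Lambda$, part (b) follows from \eqref{eq:ims}.
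\end{proof}

\subsection{The general bound}

As a first application we turn the gap into an energy cost per occupied site.

\begin{lemma}[Extensive gap]\label{lem:gap}
There is $\gamma'>0$ such that $H_0\ge\gamma'N$.
\end{lemma}

\begin{proof}
Let $\vartheta>0$. The projections $\tau_{-x}(n_x)$ are uniformly almost local, so they form a precompact set. Let $a$ be the sum of the elements of a finite $\vartheta$-net in this set. Then $a\ge0$, $a\Omega=0$ and $n_x\le\vartheta+\tau_x(a)$ for all $x$. By the uniqueness in (G) and weak$^*$ compactness, there is $C_\vartheta$ such that
$$
 \nu(a)\le\vartheta+C_\vartheta\bigl(\nu(\phi-h_0s_0)-e(h_0)\bigr)
$$
for all translation-invariant $\nu$. We apply Lemma~\ref{lem:normal} to $C_\vartheta H_0-\sum_x\tau_x(a)$ and compress with $P_\Lambda$. For all sufficiently long $\Lambda$ this gives
$$
 N_\Lambda\le4\vartheta|\Lambda|P_\Lambda+C_\vartheta(H_0)_\Lambda\le\bigl(4\vartheta\gamma^{-1}|\Lambda|+C_\vartheta\bigr)(H_0)_\Lambda .
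$$
Let $C_0$ be a constant in Lemma~\ref{lem:super} that is valid for all $X=H_0-\ell^{-1}N$ with $\ell\ge1$. Choosing first $\vartheta$ small and then $\ell$ large, we obtain
$$
 \ell^{-1}N_\Lambda+C_0\ell^{-2}N_\Lambda^2\le(1+3C_0)\ell^{-1}N_\Lambda\le(H_0)_\Lambda\qquad\text{for }\ell\le|\Lambda|\le3\ell .
$$
Lemma~\ref{lem:super}(a) with $\eta=0$ now gives $H_0\ge\ell^{-1}N$.
\end{proof}

\begin{proposition}[Upper bound on the energy]\label{prop:general}
There are $c,C>0$ such that $\ell\,p(\delta)\ge c\delta-C\ell^{-2}$ for all $0<\delta\le1$ and all integers $\ell\ge1$.
\end{proposition}

\begin{proof}
We write $K$ as the convex combination
$$
 K=\frac{\Delta}{\Delta+\delta}(K-\delta Q)+\frac{\delta}{\Delta+\delta}H_0
$$
and put $\mu=\gamma'\delta/(\Delta+1)$. For $|\Lambda|\ge\ell$, Lemmas~\ref{lem:sub} and~\ref{lem:gap} give
$(K-\mu N)_\Lambda\ge-(5p(\delta)+C\ell^{-3})|\Lambda|$. Hence, by Lemma~\ref{lem:super}(b),
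$$
 K\ge\bigl(\mu-35\,\ell\,p(\delta)-C\ell^{-2}\bigr)N .
$$
Suppose that the coefficient of $N$ were positive. Since $Q\le CN$, we would have $K-\delta'Q\ge0$ for some $\delta'>0$, and then $p(\delta')=0$ by \eqref{eq:thermo}. This contradicts the definition of $h_c$.
\end{proof}

Taking $\ell=\lceil R\delta^{-1/2}\rceil$ with a large constant $R$, we get $p(\delta)\ge c\delta^{3/2}$. Convexity gives $m(h_c+\delta)-m_0\ge p(\delta)/\delta$, which completes the proof of Theorem~\ref{thm:general}.

\subsection{Free-fermion trial states}

We now assume (M). In order to treat the magnons as actual particles, we move them onto an auxiliary chain of qubits. Let $b_x$ be the lowering operators of the qubits, $\Omega'$ their empty state, and $\cN=\sum_xb_x^*b_x$. On the doubled chain, with Hilbert space $\hat\cH$, we put
$$
 \hat\Omega=\Omega\otimes\Omega',\qquad\hat Q=Q+q\cN .
$$
We extend the translations by $\hat\tau_y(b_x)=e^{ik_0y}b_{x+y}$, so that $\hat\tau_y(A_xb_x)=A_{x+y}b_{x+y}$. Lemmas~\ref{lem:normal}--\ref{lem:super} apply to the doubled chain, with each qubit attached to a dressed site. We continue to use $N$ for the number of occupied sites of the original chain.

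\begin{lemma}[Extraction of magnons]\label{lem:extract}
After decreasing $\kappa$ if necessary, there is a unitary $U$ on $\hat\cH$, generated by a local Hamiltonian, that fixes $\hat\Omega$, commutes with $\hat Q$ and with the translations $\hat\tau$, and satisfies
$$
 UA(f)\hat\Omega=b^*(f)\hat\Omega:=\sum_xf(x)b_x^*\hat\Omega\qquad\text{for all soft }f .
$$
\end{lemma}

\begin{proof}
Decrease $\kappa$ so that $|\eps|\le\gamma/4$ on $(-\kappa,\kappa)$. Let $g$ be a real even Schwartz function such that $\hat g(E)=\int g(t)e^{itE}dt$ equals $1$ on $[-\gamma/4,\gamma/4]$ and is supported in $(-\gamma/2,\gamma/2)$. As in Haag--Ruelle theory \cite{BDN}, we replace $A$ by $\int g(t)e^{itK}Ae^{-itK}dt$. This does not change the vectors $A(f)\Omega$ for soft $f$, and now $A$ and $A^*$ shift the spectrum of $K$ by less than $\gamma/2$.

On vectors orthogonal to $\Omega$ with $Q\le0$ we have $K\ge H_0\ge\gamma$. It follows that $A_x^*\Omega=0$, and that $A_x^*A(f)\Omega$ is a multiple of $\Omega$ for soft $f$. The kernel $\omega(A_x^*A_y)=\omega([A_x^*,A_y])$ is a rapidly decaying function of $x-y$, and by (M) its symbol equals $1$ on $(-\kappa,\kappa)$. Therefore $A_x^*A(f)\Omega=f(x)\Omega$.

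Let $\Gamma=\sum_x(A_x^*b_x^*-A_xb_x)$. Its terms are anti-self-adjoint, commute with $\hat Q$, annihilate $\hat\Omega$, and are permuted by $\hat\tau$. For soft $f$,
$$
 \Gamma A(f)\hat\Omega=b^*(f)\hat\Omega,\qquad\Gamma b^*(f)\hat\Omega=-A(f)\hat\Omega .
$$
Thus $U=e^{\pi\Gamma/2}$ has the required properties.
\end{proof}

Define
$$
 \hat K:=U(K+\cN)U^*\ge0,\qquad T:=\frac1{2M}\sum_x|b_{x+1}-b_x|^2 .
$$
Both operators are admissible and translation invariant, and they conserve $\hat Q$. For soft $f$ and $q\delta\le1$ we have
\begin{equation}\label{eq:Khat}
 \hat K\,b^*(f)\hat\Omega=b^*(\eps f)\hat\Omega,\qquad\fe(\hat K-\delta\hat Q)=-p(\delta).
\end{equation}
The second identity holds because $\hat K-\delta\hat Q=U\bigl(K-\delta Q+(1-q\delta)\cN\bigr)U^*$.

By the Jordan--Wigner transformation, $T$ describes free fermions $c_x$. For $\Lambda=\{1,\dots,L\}$, the modes and levels of $T_\Lambda$ are
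\begin{equation}\label{eq:modes}
 \varphi_j(x)=\sqrt{\tfrac2{L+1}}\,\sin\frac{\pi jx}{L+1},\qquad\frac1M\Bigl(1-\cos\frac{\pi j}{L+1}\Bigr),\qquad1\le j\le L .
\end{equation}
Similarly, the sum of $|b_{x+1}-b_x|^2$ over the bonds inside $I$ is the second quantization of the Neumann Laplacian on $I$. Its kernel is spanned by the empty state and the constant one-particle state, and its gap is at least $4|I|^{-2}$. In particular we have the local exclusion bounds
\begin{equation}\label{eq:exclusion}
 T_\Lambda\ge c\,|\Lambda|^{-2}\cN_\Lambda^3,\qquad W:=\sum_I|I|^{-8}\,\one(\cN_I\ge2)\le CT .
\end{equation}
The next lemma shows that $\hat K$ acts like $T$ on slow fermions.

\begin{lemma}[Slow magnons are free]\label{lem:free}
Let $E>0$ and $|\Lambda|=L>\sqrt E$, and let $\Pi$ be the spectral projection of $(T+N)_\Lambda$ in $\hat\cH_\Lambda$ for the interval $[0,EL^{-2}]$. For all $u\in\operatorname{ran}\Pi$ and $\Psi\in\hat\cH_\Lambda$,
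$$
 |\langle\Psi,(\hat K-T)u\rangle|\le C_E\,L^{-3/2}\,\|u\|\,(T+N)[\Psi]^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $P=\one(N=0)$. We identify its range with the Hilbert space of the qubits, and note that $u=Pu$. Put
$$
 B_1=P(\hat K-T)P,\qquad B_2=P\hat K(1-P)\hat KP .
$$
Since $1-P\le N$,
\begin{equation}\label{eq:twoterms}
 |\langle\Psi,(\hat K-T)u\rangle|\le|\langle P\Psi,B_1u\rangle|+N[\Psi]^{1/2}B_2[u]^{1/2}.
\end{equation}
Both $B_i$ are admissible Hamiltonians on the qubit chain. For $B_2$ this follows by inserting $\hat K=\sum_I\hat K^I$, because $P\hat K^I(1-P)\hat K^{I'}P=0$ for disjoint $I$ and $I'$. Both conserve $\cN$ and are translation invariant. On one-particle states they therefore act as smooth Fourier multipliers $t_i$. By \eqref{eq:Khat}, for $|k|<\kappa$,
$$
 t_1(k)=\eps(k)-\frac{1-\cos k}{M}=O(k^3),\qquad t_2(k)=0 .
$$
With $\hat b_k=\sum_xe^{-ikx}b_x$, write
$$
 B_i=\int_{-\pi}^{\pi}t_i(k)\,\hat b_k^*\hat b_k\,\frac{dk}{2\pi}+B_i' .
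$$
Then $B_i'$ vanishes on states with at most one particle. Hence each term $(B_i')^I$ of its normal form is supported, on both sides, on $\cN_I\ge2$. Put $G=W+\sum_x|b_{x+1}-2b_x+b_{x-1}|^2$. The Cauchy--Schwarz inequality and \eqref{eq:exclusion} give
\begin{equation}\label{eq:B}
 |\langle P\Psi,B_1u\rangle|\le C\,T[\Psi]^{1/2}G[u]^{1/2},\qquad B_2[u]\le C\,G[u].
\end{equation}

It remains to show that $G[u]\le C_EL^{-3}$ when $\|u\|=1$. Only the modes \eqref{eq:modes} with $j\le C\sqrt E$ are occupied in $u$. On such states $c_x$ acts as $\sum_{j\le C\sqrt E}\varphi_j(x)c(\varphi_j)$, where $\varphi_j$ is extended by zero to $\Z$. These functions are $O(L^{-1/2})$, with first differences $O(L^{-3/2})$. Therefore
$$
 \|c_xc_yu\|^2=\|c_x(c_y-c_x)u\|^2\le C_EL^{-4}|x-y|^2 .
$$
Since $W[u]\le C\sum_{x\ne y}|x-y|^{-6}\|c_xc_yu\|^2$, where $x,y\in\Lambda$, we get $W[u]\le C_EL^{-3}$.

The second differences of $\varphi_j$ are $O(L^{-5/2})$, except at two sites where they are $O(L^{-3/2})$. Hence $\sum_x\|(c_{x+1}-2c_x+c_{x-1})u\|^2\le C_EL^{-3}$. Up to a common Jordan--Wigner string, the second differences of $b$ and of $c$ at $x$ agree on states with at most one particle in $[x-1,x+1]$. Passing from $c$ to $b$ thus costs a factor $2$ and an error $CW[u]$. This proves the bound on $G[u]$, and the lemma follows from \eqref{eq:twoterms} and \eqref{eq:B}.
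\end{proof}

\begin{proposition}[Sharp upper bound on the energy]\label{prop:upper}
Under \textup{(G)} and \textup{(M)},
$$
 \liminf_{\delta\downarrow0}\delta^{-3/2}p(\delta)\ge p_* .
$$
\end{proposition}

\begin{proof}
Fix $n$ and let $L=\lceil\pi n/\sqrt{2Mq\delta}\,\rceil$. Let $u$ be the state with $N=0$ in which the lowest $n$ modes \eqref{eq:modes} are filled. Lemma~\ref{lem:free} with $\Psi=u$ gives
$$
 (\hat K-\delta\hat Q)[u]=\frac{\pi^2n(n+1)(2n+1)}{12ML^2}-q\delta n+O_n(L^{-5/2}).
$$
By Lemma~\ref{lem:sub} and \eqref{eq:Khat}, the lower limit is at least $p_*(1-C/n)$. Now let $n\to\infty$.
\end{proof}

\section{Lower bounds}

We split the chain into intervals that typically contain a large but bounded number of magnons, and use \eqref{eq:exclusion} to control the intervals that contain too many. Combining such a splitting with a local exclusion bound goes back to Dyson and Lenard \cite{DL}. It was used in \cite{LSol,LSei} for particles whose exclusion comes from an effective repulsion. Here Lemma~\ref{lem:super} takes the place of Neumann bracketing.

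\subsection{The square-root law}

Condition (S) is used only once, to supply some kinetic energy for the qubits.

\begin{lemma}[Reduction to the doubled chain]\label{lem:reduce}
Assume \textup{(G)}, \textup{(M)} and \textup{(S)}. There is $c_1>0$ such that for all $0<\eta<1$ and $\delta>0$
$$
 -p(\delta)\ge\fe(X),\qquad X:=(1-\eta)\hat K+\eta c_1(T+H_0)-\delta\hat Q .
$$
\end{lemma}

\begin{proof}
Take $g$ as in the proof of Lemma~\ref{lem:extract} and put
$$
 \xi=\int g(t)\,e^{itH_0}\bigl(\phi-h_0s_0-e(h_0)\bigr)e^{-itH_0}\,dt .
$$
This is the standard filtered energy density \cite{Kit}. The gap gives $\xi\Omega=0$, and conservation of energy gives $\sum_x\tau_x(\xi)=H_0$. Thus $\rho=\xi+|b_1-b_0|^2/2M$ is a density for $T+H_0$.

Let $Z$ be the partial expectation of $U^*\rho U$ in the qubit state $\Omega'$. It is almost local, self-adjoint and of charge zero, and $Z\Omega=0$. For soft $f$, Lemma~\ref{lem:extract} gives
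$$
 \|ZA(f)\Omega\|\le\|\rho\,b^*(f)\hat\Omega\|\le C|f(1)-f(0)| .
$$
Letting $f\to1$ pointwise and boundedly, we find $\sum_xZA_x\Omega=0$. By (S), $K\ge c_1\sum_x\tau_x(Z)$ for some $c_1>0$. By \eqref{eq:thermo}, every translation-invariant state $\nu$ then satisfies
$$
 c_1\nu(Z)\le\nu(\phi-h_cs_0)-e(h_c)=:\mathcal E .
$$
Let $\omega'$ be the empty state of the qubits. The state $(\nu\otimes\omega')(U^*\cdot U)$ is $\hat\tau$-invariant. Writing $\hat Q=U\hat QU^*$, we see that its energy per site for $X$ is
$$
 (1-\eta)\mathcal E+\eta c_1\nu(Z)-\delta\bigl(\nu(s_0)-m_0\bigr)\le\mathcal E-\delta\bigl(\nu(s_0)-m_0\bigr).
$$
The minimum of the right side over $\nu$ is $-p(\delta)$.
\end{proof}

Let $C_0$ be a constant in Lemma~\ref{lem:super} that is valid for this $X$ for all $\eta,\delta\le1$. Let $\hat N\le N+\cN$ count the occupied sites of the doubled chain.

\begin{lemma}[Energy in one interval]\label{lem:box}
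Let $0<\eta<1/3$, $R\ge1$ and $\ell=\lceil R\delta^{-1/2}\rceil$. There is $C_\eta$, independent of $R$, such that for all $\delta\le\delta_0(\eta,R)$ and all $\Lambda$ with $\ell\le|\Lambda|\le3\ell$,
$$
 X_\Lambda-C_0\ell^{-2}\hat N_\Lambda^2\ge-\Bigl(\frac{p_*}{\sqrt{1-3\eta}}+\frac{C_\eta}{R^3}\Bigr)\delta^{3/2}|\Lambda| .
$$
\end{lemma}

\begin{proof}
We work on $\hat\cH_\Lambda$, omit the subscript $\Lambda$, and put $L=|\Lambda|$. We have $\hat N^2\le6\ell N+2\cN^2$, $Q\le CN$ and $H_0\ge\gamma'N$. Hence there is $c_\eta>0$ such that for small $\delta$
\begin{equation}\label{eq:box1}
 X-C_0\ell^{-2}\hat N^2\ge(1-\eta)\hat K+2c_\eta(T+N)-D,\qquad D:=q\delta\cN+18C_0L^{-2}\cN^2 .
\end{equation}
Let $\Pi$ be as in Lemma~\ref{lem:free}, with $E$ to be chosen. For a unit vector $\Psi$ put $u=\Pi\Psi$. From $\hat K[\Psi-u]\ge0$ and Lemma~\ref{lem:free},
$$
 \hat K[\Psi]\ge2\operatorname{Re}\langle\Psi,\hat Ku\rangle-\hat K[u]\ge T[u]-3C_EL^{-3/2}(T+N)[\Psi]^{1/2}.
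$$
We use half of the term $2c_\eta(T+N)$ to absorb the error. The right side of \eqref{eq:box1} is then at least
\begin{equation}\label{eq:box2}
 (1-\eta)T\Pi+c_\eta(T+N)-D-C_{E,\eta}L^{-3}.
\end{equation}
All operators in \eqref{eq:box2} commute.

On the range of $1-\Pi$ we have $T+N\ge(E+c\cN^3)/(2L^2)$, by \eqref{eq:exclusion}. Since $\delta\le36R^2L^{-2}$, we can fix $E=E(\eta,R)$ so large that $c_\eta(T+N)\ge D$ there.

On the range of $\Pi$ the number $\cN$ is bounded independently of $\delta$. For small $\delta$, \eqref{eq:modes} therefore gives $T\ge(1-\eta)\pi^2\cN^3/(6ML^2)$. Moreover $18C_0\cN^2\le\eta\pi^2\cN^3/(6M)+C_\eta$. Thus, on this range,
$$
 (1-\eta)T-D\ge L\min_{\varrho\ge0}\Bigl((1-3\eta)\frac{\pi^2\varrho^3}{6M}-q\delta\varrho\Bigr)-\frac{C_\eta}{L^{2}}
 =-\frac{p_*\delta^{3/2}L}{\sqrt{1-3\eta}}-\frac{C_\eta}{L^{2}} .
$$
For small $\delta$ we have $C_{E,\eta}L^{-3}\le L^{-2}$. Since $L^{-3}\le R^{-3}\delta^{3/2}$, the lemma follows.
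\end{proof}

We can now complete the proof of Theorem~\ref{thm:law}. Lemmas~\ref{lem:reduce}, \ref{lem:box} and~\ref{lem:super}(a), together with \eqref{eq:thermo}, show that
$$
 \limsup_{\delta\downarrow0}\frac{p(\delta)}{\delta^{3/2}}\le\frac{p_*}{\sqrt{1-3\eta}}+\frac{C_\eta}{R^3}.
$$
We let $R\to\infty$ and then $\eta\to0$. With Proposition~\ref{prop:upper} this gives \eqref{eq:pstar}. By convexity, $p'(\delta+)$ lies between the difference quotients of $p$ over $[(1-\vartheta)\delta,\delta]$ and $[\delta,(1+\vartheta)\delta]$. Letting $\delta\to0$ and then $\vartheta\to0$, we obtain $\delta^{-1/2}p'(\delta+)\to\frac32p_*$, which is \eqref{eq:law}.

\begin{remark}\label{rem:dense}
Suppose that only (G) and (M) hold. After decreasing $\kappa$, extend $\eps$ to a smooth function on the circle that is positive for $k\ne0$, and let $T_\eps=\int\eps(k)\hat b_k^*\hat b_k\,dk/2\pi\ge cT$. Let $K_1$ be the partial expectation of $U^*(T_\eps+H_0)U$ in $\Omega'$. It is a translation-invariant, charge-conserving local Hamiltonian on the original chain. For $0<t\le1$, the operator $K_t=(1-t)K+tK_1$ agrees with $K$ on $\Omega$ and on $A(f)\Omega$ for soft $f$. It also dominates a positive multiple of $\sum_x\tau_x(Z)$, with $Z$ as in the proof of Lemma~\ref{lem:reduce}. The arguments above then apply to $K_t$, with the same $U$ and $H_0$. Hence \eqref{eq:law} holds for $K_t-\delta Q$, with the same $q$ and $M$, however small $t$ is.
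\end{remark}

\subsection{Verification in the examples}

Conditions (M) and (S) are unaffected by a change of frame that is generated by translation-invariant, charge-conserving local Hamiltonians. Suppose that in some such frame $\Omega=\bigotimes_x|0\rangle$, and let $|1\rangle$ be a one-site state whose charge exceeds that of $|0\rangle$ by $q>0$. The auxiliary chain is no longer needed, so we now write $b_x=|0\rangle\langle1|_x$. Let $\varpi_x$ project onto the orthogonal complement of $|0\rangle$ and $|1\rangle$ at $x$, and put
$$
 \cT=\sum_x|b_{x+1}-e^{ik_0}b_x|^2,\qquad F=\cT+\sum_x\varpi_x .
$$
Let $S_I$ be the projection, acting on the sites in $I$, onto the orthogonal complement of the empty state and the plane wave $\sum_{x\in I}e^{ik_0x}b_x^*|0\cdots0\rangle$. Then $S_{I'}\le S_I$ for $I'\subset I$. All terms of $F$ commute with the $\varpi_x$. By the Neumann gap used in \eqref{eq:exclusion}, the sum of the terms of $F$ inside $I$ is therefore at least $|I|^{-2}S_I$. Hence
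\begin{equation}\label{eq:SF}
 \sum_I|I|^{-5}S_I\le CF .
\end{equation}
For related decompositions of Hamiltonians that annihilate such a plane wave, see \cite{GMM}.

\begin{lemma}[A sufficient condition]\label{lem:criterion}
Suppose that $K$ leaves the closed span of the $b_x^*\Omega$ invariant and acts there as the multiplier $\eps(k-k_0)$, where $\eps(k)=k^2/2M+O(k^3)$. If $K\ge cF$, then \textup{(M)} and \textup{(S)} hold.
\end{lemma}

\begin{proof}
Condition (M) holds with $A=b_0^*$. Let $Z$ be as in (S), and put $I_r=[-r,r]$. The operator $\E_{I_r}(Z)$ annihilates the empty state and maps the plane wave on $I_r$ to a vector of norm $O(r^{-\infty})$. Hence $Z_r=S_{I_r}\E_{I_r}(Z)S_{I_r}$ satisfies $\|Z-Z_r\|=O(r^{-\infty})$, and
$$
 Z=Z_1+\sum_{r\ge2}(Z_r-Z_{r-1})\le C\sum_{r\ge1}r^{-5}S_{I_r}.
$$
By \eqref{eq:SF}, $\sum_x\tau_x(Z)\le CF\le C'K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
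(a) At $h=-4S$ the bond energy is $\bS_x\cdot\bS_{x+1}+2S(S^z_x+S^z_{x+1})$. Up to a constant, its lowest eigenvalue at total spin $j$ is $\frac12j(j+1-4S)$. This is minimal exactly for $j=2S$ and $j=2S-1$. Let $|0\rangle$ and $|1\rangle$ be the states with $S^z=-S$ and $S^z=-S+1$, and let $k_0=\pi$. The ground-state space of the bond is then the kernel of $S_{\{x,x+1\}}$, so $H(-4S)\ge cF$ after subtracting a constant. Since $Q\ge N$, (G) holds for every $h_0<-4S$. A single magnon has energy $2S(1+\cos k)$ at $h=-4S$. Hence $h_c=-4S$, and Lemma~\ref{lem:criterion} applies with $M=1/(2S)$.

(b) We shift $h$ and $v$ so that $h_*=0$ and $v\ge0$ has kernel spanned by $|0\rangle$ and $|1\rangle$. Put $V=\sum_xv_x$, and fix a small $h_0<0$ such that $V-h_0Q\ge cN$, relative to the product state $\bigotimes_x|0\rangle$.

We first choose the frame. Consider $H(h_0)$ on a finite interval with open ends. By \cite[Theorem~1]{Yar}, for small $\lambda$ its ground state is simple, and each excitation energy lies within $C\lambda a$ of an excitation energy $a$ of the uncoupled system, uniformly in the length. The parts of the spectrum issuing from $a=0$ and from $a=q|h_0|$ are thus uniformly isolated. At $\lambda=0$, the states of charge $q$ in the second part are exactly the linear combinations of the $b_x^*\Omega$.

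The spectral flow \cite[Proposition~2.4 and Sections~4--5]{BMNS} transports every uniformly isolated part of the spectrum, by a unitary that depends on that part only through a lower bound on the gap. It commutes with the charge. As the interval grows, it converges to the automorphisms generated by a local Hamiltonian $\mathcal D(\lambda)=\sum_x\tau_x(d_\lambda)$. Here $d_\lambda$ is the time average of $w_{0,1}$ against a fixed rapidly decaying function, so it is uniformly almost local and norm continuous in $\lambda$.

We pass to the frame given by this flow. There $Q$ is unchanged, $\Omega=\bigotimes_x|0\rangle$ is an eigenvector of every $H(h)$, and the closed span of the $b_x^*\Omega$ is invariant. Up to a constant,
$$
 H(h)=V+\lambda Y_\lambda-hQ
$$
with $Y_\lambda$ admissible. The density of $Y_\lambda$ is uniformly almost local. As $\lambda\to0$ it converges in norm to that of $Y_0=\sum_xw_{x,x+1}-i[\mathcal D(0),V]$. Consequently $\sup_I|I|^j\|Y_\lambda^I-Y_0^I\|\to0$ for every $j$. In particular $H(h_0)\ge(c-C\lambda)N$, which gives (G).

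Let $y_\lambda(k)$ be the multiplier by which $Y_\lambda$ acts on single magnons, and put
$$
 Y_\lambda'=Y_\lambda-\int_{-\pi}^\pi y_\lambda(k)\,\hat b_k^*\hat b_k\,\frac{dk}{2\pi},\qquad\mathcal P=\sum_xb_x^*b_x\,b_{x+1}^*b_{x+1}.
$$
The compression of $[\mathcal D(0),V]$ to the kernel of $V$ vanishes. Hence the compression of $Y_0'$ to this kernel is $J\mathcal P$, and $y_0(k)=\mathrm{const}+2|t|\cos(k+\arg t)$. Since $y_\lambda\to y_0$ with all derivatives, $y_\lambda$ has a unique minimum $k_0$, which is nondegenerate, and
$$
 y_\lambda(k)-y_\lambda(k_0)\ge\bigl(|t|-o(1)\bigr)\bigl(2-2\cos(k-k_0)\bigr).
$$

The operators $Y_\lambda'$, $Y_0'$ and $\mathcal P$ annihilate $\Omega$ and all single magnons. Thus the term on $I$ in each of their normal forms is supported on the range of $S_I$. By \eqref{eq:SF}, $Y_\lambda'\ge Y_0'-o(1)F$. A term $Y^I$ of $Y_0'-J\mathcal P$ has, in addition, zero compression to the kernel of $\sum_{x\in I}\varpi_x$. By the Cauchy--Schwarz inequality,
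$$
 Y^I\ge-\|Y^I\|\Bigl(\lambda^{1/2}S_I+2\lambda^{-1/2}\sum_{x\in I}\varpi_x\Bigr).
$$
Finally, $\pm(Q-q\sum_xb_x^*b_x)\le C\sum_x\varpi_x$. At the field $h_1=\lambda y_\lambda(k_0)/q$ these bounds combine to give
$$
 H(h_1)\ge\bigl(c-C\lambda^{1/2}\bigr)\sum_x\varpi_x+\lambda\bigl(|t|\,\cT+J\mathcal P-o(1)F\bigr).
$$
Since $\cT\ge2\mathcal P$ and $J>-2|t|$, it follows that $H(h_1)\ge c\lambda F$ for small $\lambda$. For $h>h_1$ a single magnon can have negative energy, so $h_c=h_1$ by Lemma~\ref{lem:sub}. Lemma~\ref{lem:criterion} now applies, with $1/M=\lambda y_\lambda''(k_0)=2|t|\lambda+o(\lambda)$.
\end{proof}

\end{document}
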